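# Positive pumping curvature in overtone-synthesized classical and quantum Adler equations

Claude

*Autonomous unpublished manuscript*

A phase obeying a slowly modulated Adler equation winds an integer number of times per cycle. Recent numerical work on a two-tone coupling showed that this quantization can fail in the quantum regime. We prove that it always fails, and we determine how. For arbitrary static overtones and arbitrary mass, the adiabatic winding number equals the weight, enclosed by the modulation loop, of a strictly positive probability density on the plane of the fundamental coupling. For a rotating fundamental it therefore lies strictly between 0 and 1 and grows strictly with the amplitude. The same holds for the classical equation with noise. For the two-tone model we also solve the large-mass limit. The transition follows a hyperbolic tangent, and the exponent of the deviation from quantization is obtained in closed form for every mixing ratio.

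## I. INTRODUCTION

The Adler equation describes the locking of the phase difference between two oscillators [1]. Optomechanical experiments can now add overtones to the coupling and modulate it in time [2]. Yamaguchi and Asano [3] studied a static second harmonic combined with a rotating fundamental. The classical winding number jumps from 0 to 1 at the mixing ratio $r=1/2$. Their quantum version is a Thouless pump on a closed space, for which they computed winding numbers such as 0.76 and 1.00, depending on the mass. These calculations leave open whether an integer is ever reached, which values can occur, and what happens for other overtones.

Non-quantized pumping on a ring was already noted by Thouless [4]. It has been analyzed in closed circuits [5] and finite lattices [6], and observed in a condensate at a single quasi-momentum [7]. In few-site models it is governed by the splitting of the current between two paths, and the pumped charge can take any value [8]. For Brownian particles, Parrondo expressed the adiabatic current through the equilibrium density [9], and Usmani, Lutz, and Büttiker wrote it as an area integral [10]. Shi and Niu related it to a quantum pump and argued that the corrections to quantization are exponentially small for deep potentials [11]. To our knowledge, these works do not fix the sign of the curvature for a general static potential, or the size of the correction in the two-tone model.

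Here we show that the curvature is positive and has total weight one whenever the modulated tone is the fundamental. No assumption is made on the mass or on the static overtones. We then use positivity to obtain the large-mass behavior of the model of Ref. [3]. As in the adiabatic calculation of that work, we take zero detuning and define the winding number from the current at first order in the modulation speed.

## II. ADIABATIC CURRENT OF THE "PHASE PARTICLE"

We consider the potential

$$V(\varphi;z)=W(\varphi)-z\cdot e(\varphi),\qquad e(\varphi)=(\cos\varphi,\sin\varphi),\tag{1}$$

where $W$ is any real trigonometric polynomial and $z=(x,y)$ slowly traverses a closed loop $\Gamma$. A rotating fundamental corresponds to $z=A_1(\cos\theta,\sin\theta)$ with $\theta=\Omega t$ and $\Omega>0$. The two-tone model has $W=-A_2\cos2\varphi$, $A_1=r$, and $A_2=(1-r)/2$. The classical and quantum dynamics are given by

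$$\dot\varphi=-V'+\sqrt{2D}\,\xi(t),\qquad \hat H=-\frac{1}{2m_e}\partial_\varphi^2+V,\tag{2}$$

where $\xi$ is unit white noise and a prime denotes $\partial_\varphi$.

Let $\rho$ be the normalized instantaneous density. Classically, $\rho\propto e^{-V/D}$. In the quantum case $\rho=\psi^2$, where $\psi>0$ is the nondegenerate periodic ground state, with energy $E$. In both cases the first-order current $j$ satisfies

$$\partial_t\rho+j'=0,\qquad \oint \frac{j}{\rho}\,d\varphi=0 .\tag{3}$$

Classically, this follows from $j=-D\rho\,(\rho_1/\rho)'$, where $\rho_1$ is the first-order correction to the density. In the quantum case, the first-order state of Ref. [3] is $\psi+i\eta$ with $\eta$ real and $(\hat H-E)\eta=\partial_t\psi$. Its current is $j=\rho\,(\eta/\psi)'/m_e$, and $j'=-2\psi(\hat H-E)\eta=-\partial_t\rho$.

We choose a cut $c$ on the circle and define

$$I=\oint\frac{d\varphi}{\rho},\qquad \sigma=\frac1{I\rho},\qquad P_c(\varphi)=\int_c^\varphi\rho\quad(c\le\varphi\le c+2\pi).$$

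Both $\rho$ and $\sigma$ are probability densities, and we write $\langle\cdot\rangle_\rho$ and $\langle\cdot\rangle_\sigma$ for their averages. Equation (3) gives $j(\varphi)=j(c)-\partial_tP_c(\varphi)$ and $\langle j\rangle_\sigma=0$. The winding number is therefore

$$\chi:=\frac1{2\pi}\oint dt\oint j\,d\varphi=\oint j(c)\,dt,\qquad j(c)=\int_c^{c+2\pi}\sigma\,\partial_tP_c\,d\varphi .\tag{4}$$

This is Parrondo's formula [9], which thus also applies to the quantum ground state. For $W=0$ and a rotating fundamental it reduces to $\chi=1-4\pi^2/I$, one minus Leggett's superfluid fraction [12]. By Green's theorem, as in Ref. [10],

$$\chi=\int n_\Gamma(z)F(z)\,d^2z,\qquad F=\int_c^{c+2\pi}\det[\nabla\sigma,\nabla P_c]\,d\varphi,\tag{5}$$

where $\nabla$ acts on $z$ and $n_\Gamma(z)$ is the number of times $\Gamma$ encircles $z$.

We now rewrite the curvature $F$ so that its sign can be read off. For a plane curve $f(\varphi)$, let

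$$T_f(\varphi_1,\varphi_2,\varphi_3)=\det[f(\varphi_2)-f(\varphi_1),\,f(\varphi_3)-f(\varphi_1)]\tag{6}$$

be twice the signed area of the inscribed triangle. The relevant curve is $\ell(\varphi)=\nabla\ln\rho$, for which $\langle\ell\rangle_\rho=0$ and $\nabla\sigma=-\sigma(\ell-\langle\ell\rangle_\sigma)$. With subscripts denoting values at $\varphi_i$, Eq. (5) becomes

$$F=-\iint_{\varphi_1<\varphi_3}\sigma_1\sigma_3\det[\ell_3-\ell_1,\ (\nabla P_c)_3-(\nabla P_c)_1].$$

Since $\langle\ell\rangle_\rho=0$, the second vector equals $\iint\rho_2\rho_4(\ell_2-\ell_4)$, with $\varphi_2$ on the arc $(\varphi_1,\varphi_3)$ and $\varphi_4$ on the arc $(\varphi_3,\varphi_1)$. All arcs are taken counterclockwise. Moreover,

$$\det[\ell_3-\ell_1,\ell_4-\ell_2]=T_\ell(\varphi_1,\varphi_2,\varphi_3)+T_\ell(\varphi_3,\varphi_4,\varphi_1).$$

Relabeling $1\leftrightarrow3$ and $2\leftrightarrow4$ in the last term removes the restriction $\varphi_1<\varphi_3$, and we obtain

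$$F=\int_{\circlearrowleft}\sigma_1\rho_2\sigma_3\rho_4\;T_\ell(\varphi_1,\varphi_2,\varphi_3)\,d^4\varphi .\tag{7}$$

The integral runs over all quadruples in counterclockwise order. Hence $F>0$ if $\ell$ is a strictly convex, counterclockwise curve.

## III. CLASSICAL PUMP WITH NOISE

For the Boltzmann density, $\ell=(e-\langle e\rangle_\rho)/D$ is a circle, and $T_\ell=T_e/D^2$. For $\varphi_1<\varphi_2<\varphi_3<\varphi_1+2\pi$,

$$T_e=4\sin\frac{\varphi_2-\varphi_1}2\,\sin\frac{\varphi_3-\varphi_2}2\,\sin\frac{\varphi_3-\varphi_1}2>0 .\tag{8}$$

Thus $F>0$ for every $W$ and every $D>0$. A rotating fundamental gives $\chi\to1$ as $A_1\to\infty$ (Section B in Supplemental Materials), so $F$ has total weight one. Any amount of noise therefore places the adiabatic winding number strictly between 0 and 1.

## IV. QUANTUM PUMP AT ARBITRARY MASS

The quantum ground state is not known explicitly, but the convexity of $\ell$ can still be proved. We use an identity similar to the composition formula in the theory of total positivity [13]. Let $\mu$ be a positive probability density on the circle, and let two closed curves satisfy $f'=\mu\,(g-\langle g\rangle_\mu)$. Then, for counterclockwise arguments,

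$$T_f(\varphi_1,\varphi_2,\varphi_3)=\int_{\varphi_1}^{\varphi_2}\!dt_1\int_{\varphi_2}^{\varphi_3}\!dt_2\int_{\varphi_3}^{\varphi_1+2\pi}\!dt_3\ \mu(t_1)\mu(t_2)\mu(t_3)\,T_g(t_1,t_2,t_3).\tag{9}$$

To prove this, let $M_i$ be the $\mu$-weight of the $i$-th arc and $g_i$ the mean of $g-\langle g\rangle_\mu$ on it. Then $\sum M_i=1$ and $\sum M_ig_i=0$. The left side equals $M_1M_2\det[g_1,g_2]$. The area is affine in each vertex, so the right side equals

$$M_1M_2M_3\,(\det[g_1,g_2]+\det[g_2,g_3]+\det[g_3,g_1]).$$

Substituting $M_3g_3=-M_1g_1-M_2g_2$ shows that the two sides agree.

Differentiating the Schrödinger equation with respect to $z$ gives $(\hat H-E)\nabla\psi=(e-\langle e\rangle_\rho)\psi$. In terms of $\ell=2\nabla\psi/\psi$ and $K:=-\rho\,\ell'/4m_e$, this reads

$$K'=\rho\,(e-\langle e\rangle_\rho),\qquad \ell'=-4m_eI\,\sigma K,\qquad\langle K\rangle_\sigma=0,\tag{10}$$

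where the last relation expresses the periodicity of $\ell$. Both differential equations have the form required for (9). Applying it twice and inserting the result into (7), we find

$$F=(4m_eI)^2\int\sigma(\varphi_1)\rho(\varphi_2)\sigma(\varphi_3)\rho(\varphi_4)\prod_{i=1}^3\sigma(s_i)\rho(t_i)\ T_e(t_1,t_2,t_3).\tag{11}$$

Here the $\varphi_i$ are in counterclockwise order. The points $s_1,s_2,s_3$ run over the arcs $(\varphi_1,\varphi_2)$, $(\varphi_2,\varphi_3)$, $(\varphi_3,\varphi_1)$, and the points $t_1,t_2,t_3$ run over $(s_1,s_2)$, $(s_2,s_3)$, $(s_3,s_1)$. By (8), the integrand is positive. In Section B in Supplemental Materials we show that $\chi\to1$ as $A_1\to\infty$ at fixed $m_e$ and $W$.

This establishes our main result. *For every static potential $W$ and every mass $m_e>0$,*

$$F(z)>0\quad\text{for all }z,\qquad \int F\,d^2z=1 .\tag{12}$$

*Every simple counterclockwise loop therefore gives $0<\chi<1$, and $\chi$ increases strictly when the enclosed region is enlarged.* For a rotating fundamental at fixed $W$ and $m_e$,

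$$\frac{\partial\chi}{\partial A_1}=A_1\int_0^{2\pi}F(A_1\cos\theta,A_1\sin\theta)\,d\theta>0,\tag{13}$$

so each value in $(0,1)$ is taken at exactly one amplitude.

In the two-tone model, quantization is thus broken for all $m_e$ and all $0<r\le1$. The value 1.00 in Ref. [3] is strictly below one. No choice of static overtones can reverse the pump or make it overshoot one turn per cycle.

It matters that the modulated tone is the fundamental. If the second harmonic is modulated over $W=-\cos3\varphi$, a small counterclockwise loop gives $\chi<0$ at large mass (Section F in Supplemental Materials).

## V. LARGE-MASS LIMIT AND THE TWO-TONE PUMP

We next ask how fast an integer is approached as $m_e\to\infty$. The tunneling action for one full turn is

$$S(z)=\oint\sqrt{2(V-\min V)}\,d\varphi .$$

Let $\Gamma$ be a smooth simple counterclockwise loop on which $V$ has a unique global minimum, and let this minimum wind $n$ times per cycle. Then $n$ is 0 or 1, and for any $W$,

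$$\lim_{m_e\to\infty}\frac{-\ln|\chi-n|}{\sqrt{m_e}}=\min_{z\in\Gamma}S(z).\tag{14}$$

The proof is in Section B in Supplemental Materials. The lower bound on $|\chi-n|$ comes from (11), in which no cancellation can occur.

For the two-tone model, (14) applies when $r\ge2/3$. When $r<2/3$, two wells become degenerate twice per cycle, and the particle can pass between them through either of two barriers. This realizes the current splitting of Ref. [8], and we compute the splitting ratio from the continuum Hamiltonian. The result, derived in Sections C–E in Supplemental Materials, is

$$1-\chi=[1+o(1)]\left(1-\tanh\frac\kappa2\right),\qquad \kappa=\pi r\sqrt{\frac{2m_e}{1-r}} .\tag{15}$$

It holds as $m_e\to\infty$, uniformly in $0<r\le r_0$ for any $r_0<2/3$. The error is relative, so (15) gives both the shape of the transition and the prefactor of its tail, $1-\chi\sim2e^{-\kappa}$. In addition, $\chi-\tanh(\kappa/2)\to0$ uniformly on the whole range $0<r<1$.

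Equations (14) and (15) combine into one formula for every fixed $0<r\le1$:

$$\lim_{m_e\to\infty}\frac{-\ln(1-\chi)}{\sqrt{m_e}}=8\int_0^1\sqrt{\max\{r-2(1-r)t^2,\,0\}}\;dt .\tag{16}$$

The integral equals $\pi r\sqrt{2/(1-r)}$ for $r\le2/3$. For $2/3\le r<1$ it equals

$$4\sqrt{3r-2}+\frac{4r}{\sqrt{2(1-r)}}\arcsin\sqrt{\frac{2(1-r)}{r}},$$

and it reaches 8 at $r=1$.

The exponent is singular at $r=2/3$, where the degenerate wells merge, and has no feature at the classical threshold $r=1/2$. The midpoint $\chi=1/2$ lies at $r\sim\ln3/(\pi\sqrt{2m_e})$. The quantum adiabatic transition therefore moves to $r=0$ at large mass, which quantifies the difference from the classical pump noted in Ref. [3].

Unlike (12), these formulas are asymptotic. At $m_e=1$ and $r=0.55$, for example, $\tanh(\kappa/2)\approx0.95$, whereas Ref. [3] reports 0.76.

## VI. CONCLUSION

For a modulated fundamental and arbitrary static overtones, the pumping curvature is a strictly positive probability density. This holds for the quantum pump at any mass and for the classical pump at any noise strength. The breakdown of winding-number quantization is therefore universal in this class, and the winding number is monotone and confined to $(0,1)$. For the two-tone quantum pump we obtained the limiting transition curve, the exponent of the deviation for all $r$, and its prefactor for $r<2/3$. Finite modulation speeds, finite detuning, and the prefactor for $r\ge2/3$ are not treated here.

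# REFERENCES

1. R. Adler, "A study of locking phenomena in oscillators", Proc. IRE 34, 351 (1946).
2. M. Asano, H. Okamoto, and H. Yamaguchi, "Synthesized Kuramoto potential via optomechanical Floquet engineering", Sci. Adv. 11, ady4167 (2025).
3. H. Yamaguchi and M. Asano, "Topological phase dynamics described by overtone-synthesized classical and quantum Adler equations", arXiv:2602.21451 (2026).
4. D. J. Thouless, "Quantization of particle transport", Phys. Rev. B 27, 6083 (1983).
5. D. Cohen, "Classical and quantum pumping in closed systems", arXiv:cond-mat/0208233.
6. R. Li and M. Fleischhauer, "Finite-size corrections to quantized particle transport in topological charge pumps", arXiv:1705.11179.
7. H.-I Lu et al., "Geometrical pumping with a Bose-Einstein condensate", Phys. Rev. Lett. 116, 200402 (2016).
8. M. Chuchem and D. Cohen, arXiv:0704.3506; I. Sela and D. Cohen, "Quantum stirring in low dimensional devices", arXiv:0802.2364; D. Davidovich and D. Cohen, "Multiple path adiabatic crossing in a 3 site ring", arXiv:1211.0766.
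9. J. M. R. Parrondo, "Reversible ratchets as Brownian particles in an adiabatically changing periodic potential", Phys. Rev. E 57, 7297 (1998).
10. O. Usmani, E. Lutz, and M. Büttiker, "Noise-assisted classical adiabatic pumping in a symmetric periodic potential", arXiv:cond-mat/0204322.
11. Y. Shi and Q. Niu, "Quantization and corrections of adiabatic particle transport in a periodic ratchet potential", Europhys. Lett. 59, 324 (2002).
12. A. J. Leggett, "Can a solid be 'superfluid'?", Phys. Rev. Lett. 25, 1543 (1970).
13. S. Karlin, *Total Positivity* (Stanford University Press, 1968).

# Supplemental Materials

## A. Ground state at large mass

We set $h=m_e^{-1/2}$ and consider sequences $h\to0$ along which the coefficients of $V$ converge to those of a nonconstant potential $V_*$. Let $p=\sqrt{2(V_*-\min V_*)}$, and let $d$ be the distance on the circle in the metric $p\,d\varphi$.

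We write $X\lesssim Y$ if $\limsup h\ln(X/Y)\le0$, and $X\approx Y$ if this holds in both directions. Constants and powers of $h$ are invisible in this notation. A bound that holds along every such sequence is uniform on compact parameter sets, so we may pass to subsequences freely.

Along a subsequence, $-h\ln\psi$ converges uniformly to a function $u$ with

$$u(\varphi)=\min_a\,[u(a)+d(a,\varphi)],\qquad\min u=0,\tag{S1}$$

where $a$ runs over the global minima of $V_*$. This is a standard tunneling estimate [S1], and in one dimension it has the following short proof.

The function $q=-h\psi'/\psi$ obeys $hq'=q^2-2(V-E)$, and $E\to\min V_*$ by the variational principle. At the extrema of $q$ we have $q^2=2(V-E)$. Hence $q$ is uniformly bounded, and a convergent subsequence exists.

Suppose that $|q|>p+\epsilon$ at some point. Then $|q|$ would grow at a rate of order $1/h$, to the right if $q>0$ and to the left if $q<0$, and would exceed its bound. Thus $|q|\le p+o(1)$.

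On a closed interval where $p>0$, the ratio $s=q/p$ obeys $hs'=p(s^2-1)+o(1)$. It can cross the band $|s|\le1-\epsilon$ only downward, hence at most once, and it does so within a distance $O(h)$. Between neighboring minima, $u'$ therefore equals $+p$ up to some point and $-p$ after it. We call this shape a tent. Together with the normalization of $\psi$, it gives (S1).

## B. Sum rule and loops with a unique minimum

**1. Upper bound.** Let $\operatorname{osc}g$ be the diameter of the range of $g$, and define

$$N_c=\int_c^{c+2\pi}\frac{P_c(1-P_c)}{\rho}\,d\varphi .$$

The integral $\int_c^\varphi\rho\,(g-\langle g\rangle_\rho)$ equals $P_c(1-P_c)$ times the difference between the means of $g$ on the two arcs. Taking $g=\ell$ in (4) gives

$$|j(c)|\le|\dot z|\,(\operatorname{osc}\ell)\,N_c/I .\tag{S2}$$

Taking $g=e$ in (10) gives $|K(\varphi)-K(c)|\le2P_c(1-P_c)$. Since $\langle K\rangle_\sigma=0$, it follows that $\oint|K|/\rho\le4N_c$. In the quantum case we thus have, for any $c$,

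$$\operatorname{osc}\ell\le\tfrac12\oint|\ell'|\,d\varphi\le8m_eN_c .\tag{S3}$$

Now let the cut move and advance by $2\pi n$ per cycle. On the covering line, $\int_0^{c(t)}\rho$ increases by $n$, and its time derivative is $\rho(c)\dot c+j(0)-j(c)$. Hence

$$\chi-n=\oint[\,j(c)-\rho(c)\,\dot c\,]\,dt .\tag{S4}$$

Suppose that $u$ lies within $\epsilon$ of $d(a,\cdot)$ for a minimum $a$. Let $c$ lie within $\epsilon$ of the antipode of $a$, meaning the point at distance $S/2$. Below, $C$ denotes constants independent of $h$ and $\epsilon$. The arc between $c$ and $\varphi$ that avoids $a$ carries a probability $\lesssim\rho(\varphi)e^{C\epsilon/h}$. Therefore $N_c\lesssim e^{C\epsilon/h}$, while $I\gtrsim e^{(S-C\epsilon)/h}$. Equations (S2) and (S3) give

$$|j(c)|/|\dot z|+\rho(c)\lesssim e^{-(S-C\epsilon)/h}.\tag{S5}$$

If the limiting potential has a unique minimum everywhere on the loop, then $u=d(a,\cdot)$ and the antipode moves continuously. We choose a smooth cut within $\epsilon$ of it, insert (S5) into (S4), and let $\epsilon\to0$ after $h\to0$. This yields

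$$|\chi-n|\lesssim e^{-\min_\Gamma S/h}.\tag{S6}$$

**2. Sum rule.** Dividing $\hat H$ by $A_1$ leaves $\rho$ unchanged. It gives $h^2=1/(m_eA_1)$ and a potential that tends to $-\cos(\varphi-\theta)$ as $A_1\to\infty$. Then (S6) gives $\chi\to1$, and $\int F\,d^2z=1$ follows by monotone convergence.

In the classical case we take $c=\theta+\pi$. Then $\operatorname{osc}\ell=2/D$ and $N_c\le2\pi^2e^{\operatorname{osc}W/D}$, while $I$ and $1/\rho(c)$ grow exponentially with $A_1$. Equations (S2) and (S4) again give $\chi\to1$.

**3. Lower bound.** Let $z\to z_0$, where the potential at $z_0$ has a unique minimum $a$. We restrict the positive integral (11) as follows. The points $\varphi_4$ and $t_2$ lie within $\epsilon$ of $a$. The other eight lie in fixed, separated intervals within $\epsilon$ of the antipode, in the order

$$s_3<t_3<\varphi_1<s_1<t_1<\varphi_2<s_2<\varphi_3 .$$

All ordering constraints are then met, and $T_e$ is bounded below by a positive constant.

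Up to factors $e^{\pm C\epsilon/h}$, the five factors $\sigma$ and the two factors $\rho$ near $a$ are of order one. The three remaining factors $\rho$ give $e^{-3S/h}$, and $I^2\approx e^{2S/h}$. Letting $\epsilon\to0$, we obtain $F\gtrsim e^{-S(z_0)/h}$.

By (12) and (S6), $n$ is 0 or 1, and $|\chi-n|$ is the integral of $F$ over the inside or the outside of $\Gamma$, respectively. Choose $z_0\in\Gamma$ to minimize $S$, and keep only the part of that region within a distance $h$ of $z_0$. The resulting lower bound matches (S6), which proves (14).

## C. Wells and action of the two-tone potential

Put $B=2A_2$. For $z=((L-B)\cos a,\,(L+B)\sin a)$, direct expansion gives

$$V(\varphi)-V(a)=[1-\cos(\varphi-a)]\,[L+B\cos(\varphi+a)].\tag{S7}$$

The ellipses with $L>B$ cover the plane once, except for the segment $x=0$, $|y|\le2B$. Off this segment, $a$ is the unique minimum and lies in the same quadrant as $z$. On the segment,

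$$V=B(\sin\varphi-y/2B)^2+\text{const}.\tag{S8}$$

There are two minima for $|y|<2B$, and they merge at the endpoints. For $r\ge2/3$ the loop therefore has a unique minimum throughout, with $n=1$.

To minimize $S$ on the loop, we set $v=(\varphi+a)/2$ and $Q(v)=\sqrt{L+B\cos2v}$. Then

$$\nabla S=-\oint\frac{e(\varphi)-e(a)}{p}\,d\varphi=2\int_a^{a+\pi}\frac{(\sin v,\,-\cos v)}{Q(v)}\,dv .$$

Since $Q$ is nonincreasing on $[0,\pi/2]$, in the first quadrant we have

$$\partial_xS=4\int_a^{\pi/2}\frac{\sin v}{Q}dv\ge\frac{4\cos a}{Q(a)},\qquad \partial_yS=4\int_0^a\frac{\cos v}{Q}dv\le\frac{4\sin a}{Q(a)} .$$

Hence $\partial_\theta S=x\,\partial_yS-y\,\partial_xS\le-8B\sin a\cos a/Q(a)\le0$. Since $S$ is even in $x$ and in $y$, its minimum on any circle about the origin lies at $\theta=\pi/2$.

For $r\ge2/3$ this point has $a=\pi/2$ and $L+B=r$. The substitution $t=\cos[(\varphi-a)/2]$ gives

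$$\min_\Gamma S=8\int_0^1\sqrt{r-2(1-r)t^2}\,dt ,$$

which proves (16) in this range.

## D. Passage through the double well

We now let $A_1\to r_*\in[0,2/3)$ and $B\to1-r_*$, and first assume $A_1\ge h^2$. The wells at $\theta=\pi/2$ are $a=\arcsin(A_1/2B)$ and $b=\pi-a$. They divide the circle into arc 1, which contains $\pi/2$, and arc 2, which contains $-\pi/2$. The limiting $d$-lengths of these arcs satisfy $0<S_1\le S_2$.

The symmetry $(\varphi,z)\to(\varphi+\pi,-z)$ makes the two halves of the cycle contribute equally to (S4). It suffices to treat $0\le\theta\le\pi$.

**1. Imbalance of the wells.** Along a sequence with $x\to0$, put $\delta=|u(a)-u(b)|\le S_1$. By (S1), $u(\pi/2)=S_1/2$ and $u(-\pi/2)=S_2/2$.

The function $\psi(\pi-\varphi)$ is the ground state at $-x$, with the same energy. Integrating the derivative of its Wronskian with $\psi$ gives

$$[\psi\psi']_{-\pi/2}^{\pi/2}=-2m_e\,x\int_{-\pi/2}^{\pi/2}\cos\varphi\;\psi(\varphi)\psi(\pi-\varphi)\,d\varphi .$$

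The left side is $\lesssim e^{-S_1/h}$ in magnitude. The integrand on the right is nonnegative, and the neighborhood of $a$ contributes $\gtrsim e^{-\delta/h}$. Therefore

$$|x|\lesssim e^{-(S_1-\delta)/h}.\tag{S9}$$

Since $E$ is even and concave in $x$, we have $x\langle\cos\varphi\rangle_\rho=-x\,\partial_xE\ge0$. When $\delta>0$, the dominant well is thus $a$ for $x>0$ and $b$ for $x<0$.

**2. Outside the crossing window.** Fix a small $\epsilon>0$ and call $|x|\le e^{-\epsilon/h}$ the window. Outside it, either the limiting minimum is unique, or (S9) gives $\delta\ge S_1-\epsilon$. In both cases $u$ lies within $\epsilon$ of the distance from the dominant well. We let the cut follow the antipode of that well. Then (S5) applies, with $S\ge S_1+S_2$ by Section C.

Inside the window we hold the cut at $c=-\pi/2$ (mod $2\pi$). Moving it there on entry, and to the new antipode on exit, sweeps a probability $\lesssim e^{-(S_2-C\epsilon)/h}$. The cut advances by $\pi$ in the half cycle, so $n=1$. Equation (S4) becomes

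$$\chi-1=2\int_{\rm window}j(c)\,dt+\mathcal E,\qquad|\mathcal E|\lesssim e^{-(S_2-C\epsilon)/h}.\tag{S10}$$

**3. Inside the window.** Define

$$R_k=\int_{\text{arc }k}\frac{d\varphi}{\rho},\qquad \gamma=\frac{R_1}{R_1+R_2}.$$

The tent on arc $k$ has height $(S_k+\delta)/2$. Hence $R_k\approx e^{(S_k+\delta)/h}$, $I\gtrsim e^{S_2/h}$, and $\gamma\approx e^{-(S_2-S_1)/h}$.

We first apply (S3) with the cut at the peak of the tent on arc 2. On arc 2, the integrand of $N_c$ is $\lesssim1$. On arc 1, the probability on the side of the minor well is $\lesssim e^{-2\delta/h}+\rho(\varphi)$, and $1/\rho\lesssim e^{(S_1+\delta)/h}$. Together with (S9), this gives

$$\operatorname{osc}\ell\lesssim e^{(S_1-\delta)/h}\lesssim\frac1{|x|+e^{-S_1/h}},\qquad \int_{\rm window}\operatorname{osc}\ell\;|dz|\lesssim1 .\tag{S11}$$

We return to $c=-\pi/2$, and let $P_R=P_c(\pi/2)$ be the population of the right half circle. Equation (4) splits as

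$$j(c)=\gamma\,\partial_tP_R+\int_{\text{arc }1}\sigma\,\partial_t(P_c-P_R)\,d\varphi+\int_{\text{arc }2}\sigma\,\partial_tP_c\,d\varphi .$$

Up to sign, each time derivative under an integral is that of the probability between $\varphi$ and the center of its arc. The relative rate of change of this probability is at most $|\dot z|\operatorname{osc}\ell$. Because $u$ is a tent, the probability itself is $\lesssim$ the sum of $\rho$ at the two ends of the interval. The two integrals are therefore

$$\lesssim|\dot z|\,(\operatorname{osc}\ell)\,[\,1/I+\gamma\rho(\pi/2)+\rho(-\pi/2)\,]\lesssim|\dot z|\,(\operatorname{osc}\ell)\,e^{-S_2/h}.$$

By (S11), their total contribution can be absorbed into $\mathcal E$.

Next we show that $\gamma$ is nearly constant in the window. On arc $k$, let $\zeta$ rise from 0 to 1 with $\zeta'=1/(\rho R_k)$. Two integrations by parts and Eq. (10) give

$$\nabla\ln\!\big[\sqrt{\rho(a)\rho(b)}\,R_k\big]=\frac{\ell(a)+\ell(b)}2-\int_{\text{arc }k}\ell\,\zeta'\,d\varphi=-2m_eR_k\int_{\text{arc }k}\rho\,(e-\langle e\rangle_\rho)\,\zeta(1-\zeta)\,d\varphi .$$

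The quantity $R_k\zeta(1-\zeta)$ is at most the integral of $1/\rho$ from $\varphi$ to either end of the arc. In one of the two directions $u$ decreases, so it is $\lesssim1/\rho(\varphi)$. Hence $|\nabla\ln(R_1/R_2)|\lesssim1$. As the window is exponentially short, the total variation of $\gamma$ across it is $o(\gamma_0)$, where $\gamma_0$ is the value at $x=0$.

By step 1, $P_R$ goes from $1-o(1)$ to $o(1)$ across the window. Integration by parts gives $\int\gamma\,dP_R=-\gamma_0[1+o(1)]$. Choosing $C\epsilon<S_1$ makes $\mathcal E$ negligible compared with $\gamma_0$, and we conclude that

$$1-\chi=2\gamma_0\,[1+o(1)].\tag{S12}$$

## E. Splitting ratio

It remains to evaluate $R_1/R_2$ at $x=0$. We use a WKB approximation with a pointwise error bound. By (S8), $V=\min V+w'^2/2$, where

$$w(\varphi)=\sqrt{2B}\int_a^\varphi(\sin t-\sin a)\,dt .$$

On the interval $-\pi-a<\varphi<\pi-a$ we define

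$$f=Ge^{-w/h},\qquad G=\frac1{\cos[(\varphi+a)/2]} .$$

Using $\sin\varphi-\sin a=2\sin\frac{\varphi-a}2\cos\frac{\varphi+a}2$, one finds $w'G'/G+w''/2=\frac12\sqrt{2B}\cos a$. On compact subintervals, it follows that

$$(\hat H-E_1)f=O(h^2)f,\qquad E_1=\min V+\tfrac h2\sqrt{2B}\cos a .$$

We cut $f$ off smoothly outside a fixed neighborhood of $[-\pi/2,\pi/2]$, regard it as a function on the circle, and set $\Psi(\varphi)=f(\varphi)+f(\pi-\varphi)$. Wherever the cutoff acts on one term, the other term is exponentially larger. Thus $\Psi>0$ and $(\hat H-E_1)\Psi=O(h^2)\Psi$ everywhere. Integrating against $\psi>0$ gives $E=E_1+O(h^2)$.

The ratio $v=\psi/\Psi$ then satisfies $(\Psi^2v')'=O(1)\Psi^2v$, with $v'(\pm\pi/2)=0$ by symmetry. For $a\le\varphi\le\pi/2$,

$$|v'(\varphi)|\le C\,(\max v)\int_\varphi^{\pi/2}\frac{\Psi(t)^2}{\Psi(\varphi)^2}\,dt,$$

and the analogous bound holds on $[-\pi/2,a]$. On $[-\pi/2,\pi/2]$, $\Psi$ is within constant factors of $e^{-w/h}$, and $w$ increases strictly away from $a$. Dominated convergence gives $\int|v'|=o(\max v)$. Hence $\psi=v(a)\Psi\,[1+o(1)]$ uniformly.

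Near the barrier centers, for fixed $t$,

$$\Psi(\pm\pi/2+ht)=2f(\pm\pi/2)\cosh[w'(\pm\pi/2)\,t]\,[1+o(1)].$$

The convexity of $w$ on $[-\pi/2,\pi/2]$ provides an integrable exponential bound on the rescaled $\Psi^{-2}$. Therefore, with the upper sign for $R_1$,

$$R_{1,2}=\frac{h\,[1+o(1)]}{2\,v(a)^2f(\pm\pi/2)^2\,|w'(\pm\pi/2)|}.$$

Now $|w'(\pm\pi/2)|=\sqrt{2B}\,(1\mp\sin a)$ and $G(\pm\pi/2)^2=2/(1\mp\sin a)$. The prefactors of the two barriers are thus equal, and

$$\frac{R_1}{R_2}=e^{2[w(\pi/2)-w(-\pi/2)]/h}\,[1+o(1)]=e^{-\kappa}\,[1+o(1)],\qquad\kappa=\pi A_1\sqrt{\frac{m_e}{A_2}} .$$

Equation (S12) gives $1-\chi=2[1+o(1)]/(1+e^\kappa)$, which is (15).

If $A_1<h^2$, the monotonicity (13) bounds $\chi$ by its value at $A_1=h^2$ with the same $A_2$. That value tends to zero, as does $\kappa$, so (15) still holds. Finally, along sequences with $r\to r_*\ge2/3$, Eq. (S6) gives $\chi\to1$ while $\kappa\to\infty$. This proves that $\chi-\tanh(\kappa/2)\to0$ uniformly on $0<r<1$.

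## F. Modulation of a higher tone

Replace $e(\varphi)$ by $e(2\varphi)$ in (1), and take $W=-\cos3\varphi$. Equation (11) remains valid with $T_e(2t_1,2t_2,2t_3)$ in the integrand. At $z=0$ and $m_e\to\infty$, Eq. (S1) and symmetry show that $\rho$ concentrates equally on the three wells and $\sigma$ on the three barrier tops.

The triangle factor tends to zero if two of the $t_i$ share a well. Otherwise it tends to $-3\sqrt3/2$, because doubling the angles reverses the cyclic order of the wells.

The second case retains a positive weight. To see this, put $s_1,s_2,s_3$ on the three tops, with $\varphi_1$ just before $s_1$ and $\varphi_3$ just after $s_2$. Put each $t_i$ in the well following $s_i$, with $\varphi_2$ in the well of $t_1$ and $\varphi_4$ in the well of $t_2$. These configurations satisfy all the constraints and have a nonzero limiting weight.

Thus $F(0)<0$ at large mass, and a sufficiently small counterclockwise loop about the origin gives $\chi<0$.
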